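\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{quest}[subsection]{Question}
\newtheorem{rem}[subsection]{Remark}

\title[Log minimal models on K\"ahler spaces]{On log minimal models and Zariski decompositions on K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
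We prove that a pseudo-effective generalised klt pair on a compact K\"ahler space of any dimension has a log minimal model if its nef part is a nonnegative combination of nef line bundles. In particular, its adjoint class has a Zariski decomposition on a resolution. We deduce this from a criterion which applies to every run of the log minimal model program on such a pair: the run terminates once the log discrepancies that are initially at most $3\dim X+2$ converge uniformly. The proof uses neither nonvanishing nor abundance.
\end{abstract}
\maketitle

\section{Introduction}

Our spaces are complex analytic. The main results concern normal compact K\"ahler spaces, which include normal complex projective varieties. Terminology is fixed in section 2.

Nakayama and Boucksom \cite{Bo} attach to each pseudo-effective class on a compact K\"ahler manifold an effective $\R$-divisor, its negative part. On a surface, what is left after removing the negative part is nef. In higher dimension this can fail on every bimeromorphic model.

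\begin{defn}[Zariski decomposition]
Let $\alpha$ be a pseudo-effective class on a normal compact K\"ahler space $X$. We say that $\alpha$ \emph{bimeromorphically has a Zariski decomposition} if there is a K\"ahler resolution $f\colon W\to X$ with $f^*\alpha=P+N$, where $P$ is nef and $N$ is the negative part of $f^*\alpha$.
\end{defn}

\textbf{Relation with log minimal models.}
A log minimal model gives such a decomposition of the log canonical class. For projective lc pairs, Birkar \cite{B} proved a strong converse, assuming the log minimal model program (LMMP) in one dimension less: it is enough to have any birational decomposition into a nef and an effective part. His aim was a route to minimal models which avoids nonvanishing. The idea was developed in \cite{BH}\cite{HanLi}\cite{LT}, where a decomposition, or a minimal model in a special case, remains an assumption.

The recent progress has come together with nonvanishing and abundance. The preprints \cite{OA1}\cite{OA2} give abundance for projective lc $\Q$-pairs and minimal models for projective generalised lc $\Q$-pairs. On K\"ahler spaces, Hacon and Xie \cite{HX} construct the steps of the LMMP and treat big boundaries. Hacon and Wang \cite{HW} prove termination with scaling for ordinary klt pairs with rational boundary; see also Hu and Liu \cite{HL}. The following is recorded as an open conjecture in \cite{HW}.

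\begin{quest}\label{question}
Does the LMMP with scaling terminate for generalised klt pairs on compact K\"ahler spaces?
\end{quest}

Our main result answers this when either the nef part or the adjoint class is built from line bundles.

\begin{thm}\label{t-main}
Let $(X,B+\beta)$ be a strongly $\Q$-factorial compact K\"ahler generalised klt pair whose adjoint class $\alpha=K_X+B+\beta_X$ is pseudo-effective. Assume that, on some resolution of $X$, either
\begin{enumerate}
\item[(a)] $\beta$ is a nonnegative real combination of nef line bundles, or
\item[(b)] $\alpha$ is a nonnegative real combination of pseudo-effective line bundles.
\end{enumerate}
Then every LMMP on $\alpha$ with scaling of a K\"ahler class terminates. Hence the pair has a log minimal model, and $\alpha$ bimeromorphically has a Zariski decomposition.
\end{thm}

The boundary may have real coefficients. Condition (a) is the usual NQC condition. Condition (b) holds, whatever the nef part, if $\alpha$ is rational.

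Birkar \cite[Question 1.4]{B} asked whether all pseudo-effective divisors have weak Zariski decompositions. Lesieutre \cite{Les} showed that they do not. We get a positive answer, in the strong form, for two classes of line bundles.

\begin{cor}\label{c-lines}
Let $L$ be a pseudo-effective line bundle on a compact K\"ahler manifold $X$. If $L-K_X$ is nef, or if $-K_X$ is nef, then $L$ bimeromorphically has a Zariski decomposition, and its negative part is a $\Q$-divisor.
\end{cor}

Theorem \ref{t-main} comes from a statement about arbitrary runs of the LMMP.

\begin{thm}\label{t-jump}
Let $(X,B+\beta)$ be a strongly $\Q$-factorial compact K\"ahler generalised klt pair of dimension $d$ satisfying \textup{(a)} or \textup{(b)}, not necessarily pseudo-effective. Suppose that $X=X_1\bir X_2\bir\cdots$ is an infinite LMMP for it. Then there is $\eta>0$ such that for every $i$ there are $j>i$ and a prime divisor $E$ over $X$ with
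$$
a(E,X,B+\beta)\le 3d+2,\qquad a(E,X_j,B_j+\beta)\ge a(E,X_i,B_i+\beta)+\eta .
$$
\end{thm}

The local ingredient is the following.

\begin{thm}\label{t-local}
Let $x\in X$ be a klt germ of dimension $d$, let $\Gamma$ be a finite subgroup of its divisor class group, and let $\chi\colon\Gamma\to\Q/\Z$ be a homomorphism. Then there is a valuation $v$ with centre $x$ such that $a(v,X)\le 3d+2$ and $v(D)\equiv\chi(D)\bmod\Z$ for all $D\in\Gamma$.
\end{thm}

Here is how these results fit together. If Cartier indices grow along an LMMP, Theorem \ref{t-local} produces bounded log discrepancies which become dense modulo $\Z$. On the other hand, a uniform limit of log discrepancy functions on a compact space has a set of values with countable closure. So uniform convergence bounds the indices, and then it forces termination. When the scaling parameter tends to zero, the increase in log discrepancy converges to the negative part of $\alpha$, and we show that this convergence is uniform.

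We do not prove termination of arbitrary flips. This is known for projective klt pairs with big boundary \cite{H}, but in general we cannot exclude the jumps in Theorem \ref{t-jump}. Nor do we answer Question \ref{question} without (a) or (b). For projective $\Q$-pairs, and for ordinary K\"ahler $\Q$-pairs, Theorem \ref{t-main} is contained in the works cited above, and only the proof is new.

Several ideas are borrowed. Controlling flips by bounded log discrepancies is due to Shokurov \cite{Sh}, and Cartier indices were bounded along an LMMP in \cite{HQZ}. Landi \cite{La} proved that minimal log discrepancies are bounded, which corresponds to $\Gamma=0$ in Theorem \ref{t-local}. Li and Zhou \cite{LZ} had bounded them on isolated Fano cones by deforming orbifold curves. Our spaces of discs are an analytic version of Drinfeld's model of an arc space \cite{Dr}, and Lemma \ref{l-count} is a generic limit argument in the spirit of \cite{dFM}.

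\section{Basics}

A \emph{valuation} means $v=q\ord_E$, where $q$ is a positive integer and $E$ is a prime divisor on a proper modification. Its log discrepancy is $a(v,X)=q\,a(E,X)$. A valuation on a germ $x\in X$ with centre $x$ is also a valuation on $X$, because it is reached by blowing up centres lying over $x$. A normal compact space is \emph{strongly $\Q$-factorial} if every reflexive sheaf of rank one has an invertible reflexive power.

\begin{defn}[Generalised pairs]
A \emph{generalised pair} $(X,B+\beta)$ consists of a normal compact K\"ahler space $X$, an $\R$-divisor $B\ge0$, a K\"ahler log resolution $\nu\colon V\to X$ and a nef class $\beta\in H^{1,1}(V,\R)$ such that
$$K_V+B_V+\beta=\nu^*\alpha$$
for a Bott--Chern class $\alpha$ on $X$ and a divisor $B_V$ with $\nu_*B_V=B$. We may replace $V$ by a higher model. We put $a(v,X,B+\beta)=a(v,V,B_V)$. The pair is \emph{generalised klt} if the coefficients of $B_V$ are less than $1$. In this case there is $\ep>0$ with $a(v,X,B+\beta)\ge\ep\,a(v,V)$ for all $v$.
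\end{defn}

We use the following result of \cite{HX}; see also the introduction of \cite{HW}. A class is \emph{modified big} if it is the pushforward of a big class.

\begin{thm}\label{t-HX}
Let $(X,B+\beta)$ be a strongly $\Q$-factorial compact K\"ahler generalised klt pair with $\alpha$ pseudo-effective. Then the LMMP on $\alpha$ with scaling of a K\"ahler class can be run, through strongly $\Q$-factorial compact K\"ahler spaces. It terminates if $B+\beta_X$ is modified big.
\end{thm}

\begin{rem}\label{r-N}
By an \emph{LMMP on a class $\alpha$} we mean a sequence $X=X_1\bir X_2\bir\cdots$ of $\alpha$-negative steps, each of which is the divisorial contraction or the flip of a negative extremal contraction $X_i\to Z_i$ of some strongly $\Q$-factorial generalised klt pair. Fix a K\"ahler resolution $V\to X$. Let $\xi$ be a class on $V$ whose pushforward $\xi_i$ to $X_i$ is a Bott--Chern class, for example a line bundle or a class pulled back from $X$. On a common resolution $p\colon W\to V$, $q\colon W\to X_i$, write
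$$p^*\xi=q^*\xi_i+N_i(\xi),$$
where $N_i(\xi)$ is a $q$-exceptional $\R$-divisor. Put $N_i=N_i(\alpha)$. The following facts are standard.

(i) If $\xi$ is nef, then $N_i(\xi)\le0$ by the negativity lemma. By the same lemma, $N_{i+1}-N_i$ is effective, and its support contains the whole fibre over any point of $Z_i$ over which $X_i\to Z_i$ is not an isomorphism. Since the contraction is extremal, $N_{i+1}(\xi)-N_i(\xi)$ is a real multiple of $N_{i+1}-N_i$.

(ii) Let $L$ be a line bundle on $V$, and represent $L_i$ by a Weil divisor $D$ near $x\in X_i$. Then $q^*D+N_i(L)$ is the divisor of a meromorphic section of $p^*L$. So $v(N_i(L))\equiv-v(D)\bmod\Z$ if the centre of $v$ contains $x$.

(iii) For a closed positive $(1,1)$-current $T$ on $V$, let $v(T)$ be its generic Lelong number along $v$. If $T\in\xi$, then $v(T)\ge v(N_i(\xi))$, because local potentials on $X_i$ extend across subsets of codimension two. By the uniform version of Skoda's integrability theorem, $v(T)\le c\,a(v,V)$, with one constant $c$ for all $T$ whose classes lie in a bounded set.

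(iv) We have $v(N_i(K_V))=a(v,X_i)-a(v,V)$. If $\alpha$ is the adjoint class of $(X,B+\beta)$, then
\begin{align}
a(v,X_i,B_i+\beta)&=a(v,X,B+\beta)+v(N_i),\label{e-gen}\\
a(v,X_i)&=a(v,X,B+\beta)+v(N_i)+v(B_i)+v(-N_i(\beta)).\label{e-four}
\end{align}
For a generalised klt pair, the four terms on the right of \eqref{e-four} are nonnegative.

(v) If $\alpha_i$ is nef, then $N_i$ is the negative part of $p^*\alpha$, by (iii). So a minimal model gives a Zariski decomposition.
\end{rem}

\begin{rem}[Analytic sets in Banach spaces]\label{r-Banach}
An \emph{analytic} subset of a complex Banach space will always be locally defined by finitely many holomorphic functions. We refer to \cite[Chapter II]{R}. A germ of such a set has finitely many irreducible components, each analytic and of pure finite codimension. Its \emph{codimension} is the least codimension of a component. This is also the largest dimension of an affine subspace meeting the germ in an isolated point. A hypersurface which does not contain an irreducible germ cuts it in codimension one. We need two consequences.

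(i) Taking the inverse image under a continuous linear map does not increase codimension, and preserves it if the map has dense image. Both follow from the description by affine subspaces. For the second, one can choose the subspace inside any dense linear subspace: pick a line in it which is not contained in the germ, project along this line, and repeat.

(ii) Let $M\subset\mathcal B\times\C$ be analytic, with coordinate $\lambda$ on $\C$. Suppose its fibres have codimension at most $e$ in $\mathcal B$ at a sequence of points with $\lambda\ne0$ tending to $(u_0,0)$. Then some component $M_1$ of $M$ at $(u_0,0)$ contains a subsequence of these points and has codimension at most $e$. Hence $M_1\cap\{\lambda=0\}$ has codimension at most $e$ in $\mathcal B$.
\end{rem}

\begin{rem}[Plt blow-ups]\label{r-plt}
Let $y\in Y$ be a klt germ of dimension at least two with an automorphism $g$ of finite order. There is a $g$-equivariant projective modification $Y'\to Y$, an isomorphism outside $y$, whose exceptional locus is a prime divisor $F$ such that $(Y',F)$ is plt and $-F$ is relatively ample. To get it, apply \cite[Lemma 1]{Xu} to the quotient pair and take the normalised pullback. The relative LMMP used in that lemma holds for analytic germs by \cite{F}.

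Put $\mathfrak a_j=\{h\mid\ord_Fh\ge j\}$. The ring $\mathrm{gr}=\bigoplus\mathfrak a_j/\mathfrak a_{j+1}$ is finitely generated, and $Y_0=\operatorname{Spec}\mathrm{gr}$ is a klt cone over $F$ \cite[Section 2.4]{LX}.
\end{rem}

\section{Discs on klt singularities}

In this section we prove Theorem \ref{t-local}. Throughout, $y\in Y$ is a klt germ of dimension $d$ with $K_Y$ Cartier, so its log discrepancies are positive integers. An \emph{arc} is a holomorphic germ $\gamma\colon(\C,0)\to Y$ whose image is not contained in $\Sing Y$. We write $\gamma_N(t)=\gamma(t^N)$. Maps from a closed disc, or from a compact curve with boundary, are continuous and are holomorphic in the interior. For a function or an ideal $\mathfrak a$ on $Y$, we write $\mathfrak a\cdot u$ for the colength of its pullback by a map $u$. We put $s(u)=\mathfrak s\cdot u$, where $\mathfrak s$ is the ideal of $\Sing Y$.

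\begin{defn}[Spaces of maps]\label{d-M}
Embed $Y$ in a polydisc in $\C^d\times\C^n$ with coordinates $(x,x')$. Choose $f=(f_1,\dots,f_n)$ in its ideal and put $J=\det(\partial f/\partial x')$. Near a point of $Y$ where $J\ne0$, we have $Y=\{f=0\}$, and $x$ is a local isomorphism. Given finitely many arcs, we can make these choices so that $J$ vanishes identically on none of them. Let $R$ be the holomorphic function on $Y$ obtained by dividing $dx_1\wedge\dots\wedge dx_d$ by a generator of $\mathcal O(K_Y)$.

Let $\A$ be the disc algebra of a closed disc $\Delta$. Let $C_\lambda$, for $\lambda$ near $0$, be a family of reduced curves, finite and flat over $\Delta$ and unramified over $\partial\Delta$. The functions on $C_\lambda$ form a fixed free $\A$-module $\A(C)$, with a multiplication which is holomorphic in $\lambda$. We omit $\lambda$ when there is just one curve.

Let $u_0\colon C_0\to Y$ be a map such that $J\circ u_0$ has no zero on the boundary. The derivative in $x'$ of
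$$f\colon\A(C)^d\times\A(C)^n\times\C\to\A(C)^n$$
at $(u_0,0)$ is injective with finite-dimensional cokernel. By the implicit function theorem, $(u,\lambda)\mapsto(x\circ u,\lambda)$ identifies the nearby solutions of $f=0$ with an analytic germ
$$M(u_0)\subset\A(C)^d\times\C .$$
These solutions are exactly the nearby maps $u\colon C_\lambda\to Y$, since they take values in $Y$ near the boundary. We note two properties.

(i) The number $R\cdot u$ is constant on $M(u_0)$. If an ideal $\mathfrak a$ contains a function with no zero on $u_0(\partial C_0)$, then $\mathfrak a\cdot u$ is the corank of a holomorphic family of finite matrices. So the sets $\{\mathfrak a\cdot u>k\}$ are analytic. This applies to $\mathfrak s$.

(ii) Let $u$ be such a map from a smooth curve, and let $\Delta_p$ be disjoint small discs containing the zeros of $J\circ u$. Then $M(u)$ is the inverse image of $\prod M(u|_{\Delta_p})$ under restriction, because outside these discs $x'$ is determined by $x$. If the curve is a union of discs, the restriction map has dense image by Runge's theorem.
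\end{defn}

\begin{rem}[Codimension and log discrepancies]\label{r-local}
Let $\mu\colon W\to Y$ be a projective log resolution, and let $E=\sum E_i$ be a simple normal crossing divisor containing its exceptional locus. We only consider maps $u$ for which some function vanishing on $\mu(E)$ has no zero on the boundary. Let $\tilde u$ be the lift to $W$ of a map from a smooth curve. At a point $p$ put
$$m_i=\ord_p\tilde u^*E_i,\qquad a_p(u)=\sum m_i\,a(E_i,Y),\qquad R_p=\ord_p(R\circ u).$$
Take $\Delta_p$ so small that $\tilde u(\Delta_p)$ lies in a chart of $W$. The map $\tilde u'\mapsto x\circ\mu\circ\tilde u'$, on discs near $\tilde u|_{\Delta_p}$, is an immersion of Banach manifolds. Its codimension is the order of the Jacobian of $x\circ\mu$, namely
$$R_p+\sum m_i(a(E_i,Y)-1).$$
If $a_p(u)>0$, the discs which meet $E$ at a single point, with the same orders $m_i$, form a submanifold of further codimension $\sum m_i-1$. Its image $Q_p$ therefore satisfies
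\begin{equation}\label{e-Q}
\codim Q_p=R_p+a_p(u)-1 .
\end{equation}
If $u(p)$ is a smooth point, the same argument on $Y$ shows that $M(u|_{\Delta_p})$ is a manifold of codimension $R_p$. Taking $\mu$ to be an isomorphism over the smooth locus, and using \ref{d-M} (ii), we get a constant $c_Y$ such that
\begin{equation}\label{e-upper}
\codim M(u)\le R\cdot u+c_Y\,s(u).
\end{equation}
Conversely, $\ord_pu^*\mathfrak s$ is at most a constant times $a_p(u)$.
\end{rem}

\begin{defn}[Loose arcs]\label{d-loose}
For an arc $\gamma$, let $\bar s(\gamma)$ be the least $k$ such that, on some disc around $0$, $\gamma$ is a uniform limit of maps $u$ with $s(u)\le k$. For a disc $u$, let $\bar s(u)$ be the sum of these numbers over all its germs. We call $\gamma$ \emph{loose} if $\inf_N\bar s(\gamma_N)/N=0$.

We have $\bar s(\gamma_{lN})\le l\,\bar s(\gamma_N)$. So in this definition $N$ may be taken as large and as divisible as we wish, and every $\gamma_l$ is loose if $\gamma$ is. By \eqref{e-upper}, on a small disc $M(\gamma)$ has a component $M_1$ with
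\begin{equation}\label{e-comp}
\codim M_1\le R\cdot\gamma+c_Y\,\bar s(\gamma),\qquad s\le\bar s(\gamma)\ \text{ generically on }M_1 .
\end{equation}
\end{defn}

\begin{lem}\label{l-lsc}
If an arc $\gamma$ is a uniform limit of discs $u_j$, then $\bar s(\gamma)\le\liminf\bar s(u_j)$.
\end{lem}
\begin{proof}
Shrink the disc so that $J\circ\gamma$ has no zero on its boundary. It is enough to show that each $u=u_j$, for large $j$, is a limit of discs with $s\le\bar s(u)$. At each zero $p$ of $J\circ u$, choose a component $M_p$ of $M(u|_{\Delta_p})$ as in \eqref{e-comp}. By \ref{r-Banach} (i), the inverse image of $\prod M_p$ has smaller codimension than the inverse image of any proper analytic subset of $\prod M_p$. So it contains discs arbitrarily near $u$ whose restrictions all have the generic value of $s$.
\end{proof}

The next lemma turns a bound on codimension into bounds on log discrepancies. Its last assertion is needed because points with $a_p=1$ contribute nothing in \eqref{e-Q}.

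\begin{lem}\label{l-general}
In the setting of \ref{d-M} and \ref{r-local}, assume that the normalisation $\tilde C_0$ is a union of discs, with $b$ points over $\Sing C_0$. Let $M_1$ be a component of $M(u_0)$ on which $s\le k$ generically. Let $M_0\subset M_1\cap\{\lambda=0\}$ be an irreducible germ of codimension at most $R\cdot u_0+e$ in $\A(\tilde C_0)^d$.

Then there are $u\in M_0$ arbitrarily near $u_0$, and integers $e_p\ge\max\{a_p(u)-1,0\}$ for $p\in\tilde C_0$, with $\sum e_p\le e$. Moreover $e_p\ge1$ for all but at most $k+b$ of the points which map to $\Sing Y$.
\end{lem}
\begin{proof}
Write $\mu$ as the blow-up of an ideal $\mathfrak b$ cosupported in $\mu(E)$. Choose $u\in M_0$ near which $s$ and $\mathfrak b\cdot u$, computed on $\tilde C_0$, are constant on $M_0$. Near $u$, the monic greatest common divisor of the pulled back generators of $\mathfrak b$ varies continuously. Hence so does the lift $\tilde u$. The number of points of $\tilde u^{-1}(E)$ is then bounded and lower semicontinuous, and we may assume that it is locally constant too. Thus the points of contact with $E$ do not split in $M_0$.

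Take small discs $\Delta_p$ around these points and around the zeros of $J\circ u$. Near $u$, restriction maps $M_0$ into $Q_p$ if $a_p(u)>0$, and into $M(u|_{\Delta_p})$ otherwise. These sets have codimension $R_p+e_p$, where $e_p=\max\{a_p(u)-1,0\}$.

We improve this at the singular points. Choose a branch $M_0'$ of $M_0$ at $u$ and a branch $M_1'\supset M_0'$ of $M_1$. There is a sequence in $M_1'$ tending to $u$ with $s\le k$. Near a smooth point $p$ of $C_0$ the family of curves is trivial, so restriction maps $M_1'$ into one component $M_p$ of $M(u|_{\Delta_p})$. After passing to a subsequence, the restrictions to $\Delta_p$ avoid $\Sing Y$ for all but at most $k$ of these $p$. For such $p$, the component $M_p$ has codimension $R_p$, and $M_p\cap\{s\ge1\}$ has codimension at least $R_p+1$. If $u(p)\in\Sing Y$, this subset contains the restriction of $M_0'$, because $s$ is constant on $M_0'$. When $a_p(u)=1$ we use it in place of $Q_p$, and put $e_p=1$.

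By \ref{r-Banach} (i), we get $\codim M_0\ge\sum(R_p+e_p)=R\cdot u_0+\sum e_p$.
\end{proof}

\begin{lem}\label{l-F}
Let $F\subset Y'\to Y$ be a plt blow-up. There is a constant $c_F$, and there are arbitrarily large $m$ with dense Zariski open sets $F_m\subset F$, such that $\bar s(\gamma)\le c_F$ for every arc $\gamma$ whose lift meets $F$ with order $m$ at a point of $F_m$.
\end{lem}
\begin{proof}
We will make $\gamma$ a branch of a curve with bounded $\delta$-invariant which can be smoothed away from $\Sing Y$.

\emph{Step 1.} Let $Y''\to Y\times\C^2$ be the weighted blow-up given by the ideals $\mathfrak a_j$ and by weight one on the new coordinates $s_1,s_2$. Its exceptional divisor is $\bar F=\operatorname{Proj}\mathrm{gr}[s_1,s_2]$. The cone $Y_0\times\C^2$ is klt and $\C^*$ acts on it freely in codimension one, so $\bar F$ is a klt Fano variety. On the chart $s_1\ne0$, the divisor $\bar F$ is cut out by $s_1$ and is isomorphic to $Y_0\times\C$. Hence $Y''$ and $\bar F$ are smooth along
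$$U=\big(Y_0^{\mathrm{sm}}\times(\C^2\setminus0)\big)/\C^*,$$
and $\bar F\setminus U$ has codimension at least two. The conormal bundle of $U$ is $\mathcal O(1)$.

By \cite{JLR}, the smooth locus of a klt Fano variety contains a free curve. In particular there is a map $h$ from a smooth projective curve $C$ to $\bar F^{\mathrm{sm}}$ with $h^*T_{\bar F}$ ample. Let $g_C$ be its genus, and put $e_0=\deg h^*\mathcal O(1)$. We raise the degree by Mori's method. Specialise to a finite field $\mathbb F_q$ over which $h^*T_{\bar F}$ is still ample, and compose $h$ with the $l$-th power of Frobenius. For $l\gg0$, the pulled back tangent bundle has vanishing $H^1$, also after subtracting any point. So the map lifts to characteristic zero with these properties. General deformations of the lift avoid $\bar F\setminus U$ and cover a dense open subset $U_l\subset U$. Thus through each point of $U_l$ there is a map $h_l\colon C\to U$ of degree $q^le_0$ with $h_l^*T_{\bar F}$ ample.

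Fix $l_0$ with $b=q^{l_0}e_0\ge2g_C+2$, and put $m=q^{l-l_0}$. If $\gamma$ meets $F$ with order $m$ at a general point, then for general constants $b_1,b_2$ the arc $(\gamma,b_1t^m,b_2t^m)$ lifts to an arc $\gamma''$ in $Y''$ meeting $\bar F$ with order $m$ at a point of $U_l$. Choose $h_l$ and $o\in C$ with $h_l(o)=\gamma''(0)$.

\emph{Step 2.} Choose a line bundle $H$ on $C$ of degree $b$ with $H^m\simeq h_l^*\mathcal O(1)$. Let $\hat S$ be the formal neighbourhood of the zero section $C$ in the total space of $H^{-1}$. We extend $h_l$ to a map $\hat S\to Y''$ which pulls $\bar F$ back to $mC$ and equals $\gamma''$ on the fibre over $o$.

Locally, the equation of $\bar F$ must pull back to a unit times the $m$-th power of the fibre coordinate. We construct this unit and the other coordinates order by order. In order zero they are given by $h_l$ and by the isomorphism $H^m\simeq h_l^*\mathcal O(1)$, after scaling the coordinate on the fibre over $o$. The obstruction in order $j\ge1$ lies in
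$$H^1\big(C,\ h_l^*T_{Y''}(-\log\bar F)\otimes H^j(-o)\big).$$
The first factor is an extension of $h_l^*T_{\bar F}$ by $\mathcal O_C$, hence is nef, and $\deg H^j(-o)>2g_C-2$. So this group vanishes.

Let $S_0=\operatorname{Spec}\bigoplus H^0(C,H^j)$. Projecting to $Y$, we get a formal map from $(S_0,0)$ to $Y$ which equals $\gamma$ on the line over $o$. The pullback of $\mathfrak s$ has finite colength, because $Y''$ is smooth along $U$. Artin approximation \cite{Ar} gives a holomorphic map $(S_0,0)\to Y$ with the same two properties.

\emph{Step 3.} Take $\lambda,z\in H^0(C,H)$ without common zeros, where $\lambda$ has simple zeros, one of which is $o$. Then $(z,\lambda)\colon S_0\to\C^2$ is finite and flat. The fibres $C_\lambda$, over a small $z$-disc, come with maps $u_\lambda$ to $Y$. The curve $C_0$ is a union of $b$ lines, with $\delta$-invariant $b-1+g_C$. For $\lambda\ne0$ the curve $C_\lambda$ is smooth and $s(u_\lambda)=0$.

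By \eqref{e-upper} and \ref{r-Banach} (ii), $M(u_0)$ has a component on which $s=0$ generically, and whose fibre over $\lambda=0$ has codimension at most $R\cdot u_0$ in $\A(C_0)^d$. In $\A(\tilde C_0)^d$ its codimension is larger by $e=d(b-1+g_C)$. By Lemma \ref{l-general}, $u_0$ is a limit of maps $u$ for which the sum of the $a_p(u)$, over the points mapping to $\Sing Y$, is at most $2e+b$. Restricting to the line over $o$ gives a bound for $\bar s(\gamma)$ which is independent of $m$ and $\gamma$.
\end{proof}

\begin{prop}\label{p-loose}
Let $g$ be an automorphism of $y\in Y$ of finite order. Then there are $r$ with $g^r=1$ and a loose arc $\gamma$ with $\gamma(0)=y$ such that $\gamma(e^{2\pi i/r}t)=g\gamma(t)$.
\end{prop}
\begin{proof}
We use induction on $d$. If $d=1$, then $Y$ is smooth and the claim is clear. Note that we may always replace $(r,\gamma)$ by $(lr,\gamma_l)$.

\emph{Step 1.} Take an equivariant plt blow-up $F\subset Y'$. The variety $F$ is of Fano type, so the holomorphic Lefschetz formula on an equivariant resolution gives a fixed point $y'\in F$. Let $Z\to(Y',y')$ be the index one cover of $F$, formed with a local equation of a multiple of $F$ which is an eigenfunction of $g$. Then $g$ lifts to an automorphism of $Z$ of finite order, and $F$ pulls back to $D=\{\tau=0\}$, where $\tau$ is an eigenfunction. The pair $(Z,D)$ is plt. Since $K_{Y'}$ is linearly equivalent to a multiple of $F$, both $K_Z$ and $K_D$ are Cartier. The map $\rho\colon Z\to Y$ is \'etale outside $D$.

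Embed $Z$ by eigenfunctions, one of which is $\tau$, and generate its ideal by eigenfunctions. Consider all choices as in \ref{d-M} made among these coordinates and equations, with $\tau$ among the coordinates $x$. Let $\mathfrak j$ be the ideal generated by the resulting minors $J$. Its zero set is $\Sing Z\cup\Sing D$.

For each such $J$ there is a holomorphic germ $\Psi\colon Z\times\C\to Z$ with
$$\tau(\Psi(p,w))=\tau(p)+J(p)^2w,\qquad \Psi(p,w)\equiv p\bmod J(p)w,$$
which does not change the other coordinates $x$. Indeed, substitute $\tau+J^2w$ and $x'+J\psi$ in $f=0$, multiply by the adjugate of $\partial f/\partial x'$, and divide by $J^2$. The implicit function theorem solves the resulting equation for $\psi(p,w)$, with $\psi(p,0)=0$. By uniqueness, $\Psi$ is equivariant for a suitable character on $w$. By Nakayama's lemma, $\Psi^*\mathfrak j=\mathfrak j\,\mathcal O_{Z\times\C}$.

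By induction there is an equivariant loose arc $\gamma'$ in $D$, and we may assume that $g^r=1$ on $Z$. Choose $J$ with $J\circ\gamma'\not\equiv0$. For $l\ge1$ in a suitable class modulo $r$, the arc
$$\gamma(t)=\Psi(\gamma'(t),t^l)$$
is equivariant and does not lie in $D$. If discs $u$ in $D$ tend to $\gamma'_N$, then the discs $\Psi(u(t),t^{lN})$ tend to $\gamma_N$ and have the same contact with $\mathfrak j$ as $u$. Thus $\gamma$ is loose in $Z$. It remains to show that $\rho\circ\gamma$ is loose in $Y$.

\emph{Step 2.} Below, $c$ stands for constants independent of $\ep,N,m$. Given $\ep>0$, choose a large $N$ with $\bar s(\gamma_N)\le\ep N$ in $Z$. Put $k=\ord_0(\tau\circ\gamma_N)$, which is a fixed multiple of $N$. Take a component $M_1$ of $M(\gamma_N)$ as in \eqref{e-comp}, and cut it with the $k$ equations $\tau\circ u\equiv0\bmod t^k$. Apply Lemma \ref{l-general} to a component of the result, using a log resolution of $(Z,D)$. We get discs $u$ arbitrarily near $\gamma_N$ such that $\tau\circ u$ is $t^k$ times a unit and
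$$(a_0(u)-k)+\sum_{p\ne0}e_p\le c\,\ep N+1 .$$
Also $e_p\ge1$ at all but $\ep N$ of the points mapping to $\Sing Z$.

Now $a_0(u)-k=\sum m_i\,a(E_i,Z,D)$, and $a(E_i,Z,D)\ge1$ for every exceptional $E_i$, because $(Z,D)$ is plt. So $a_0(u)-k$ is nonnegative and bounds $\ord_0u^*\mathfrak j$ up to a constant factor. At the other zeros of $u^*\mathfrak j$, which map to $\Sing Z$, we have $a_p(u)\le e_p+1$. Therefore
$$\mathfrak j\cdot u\le c(\ep N+1).$$

\emph{Step 3.} Let $m$ be as in Lemma \ref{l-F}, put $j=\ord_0u^*\mathfrak j$, and choose a minor $J$ of order $j$ along $u$ at $0$. For $\ep$ small and $N$ large we can write $k=k'+l'm$ with $2j\le k'<2j+m$. Using the map $\Psi$ attached to $J$, deform $u$ near $0$ so that the factor $t^k$ of $\tau\circ u$ becomes
$$t^{k'}\prod_{i=1}^{l'}(t-t_i)^m,$$
where the $t_i$ are small, distinct and nonzero. This is possible because the difference is divisible by $(J\circ u)^2$. It does not change $u^*\mathfrak j$.

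At each $t_i$ the new disc meets $D$ with order $m$ at a smooth point of $D$. Moving this point along $D$, we see from Lemmas \ref{l-F} and \ref{l-lsc} that the image of this germ in $Y$ has $\bar s\le c_F$. At the other points we use $\bar s\le s$, and the fact that $\rho^*\mathfrak s$ contains a power of $\tau\mathfrak j$. Lemma \ref{l-lsc}, applied first to this deformation and then as $u\to\gamma_N$, gives
$$\bar s(\rho\circ\gamma_N)\le c(\ep N+m)+c_Fk/m .$$
Take $m$ large, then $\ep$ small, then $N$ large. This shows that $\rho\circ\gamma$ is loose.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t-local}}]
Enlarge $\Gamma$ so that it contains $K_X$, and extend $\chi$. Let $(Y,y)\to(X,x)$ be the abelian cover defined by $\Gamma$. It is \'etale in codimension one, so $Y$ is klt and $K_Y$ is Cartier. Each $D\in\Gamma$ pulls back to the divisor of an eigenfunction of the Galois group. There is an element $g$ which multiplies this function by $e^{2\pi i\chi(D)}$, for every $D$.

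Take $r$ and $\gamma$ from Proposition \ref{p-loose}, and choose the coordinates and equations of \ref{d-M} among the eigenfunctions of $g$. Pick $N\ge d+n+1$ with $c_Y\bar s(\gamma_N)\le N$. Put $k=rN$ and $\zeta=e^{2\pi i/k}$. Let $M'$ be the germ at $\gamma_N$ of the space of discs with
$$u(\zeta z)=gu(z),\qquad u(0)=y .$$
It is analytic in the subspace $\mathcal B'\subset\A^d$ of equivariant elements. We estimate its codimension in $\mathcal B'$ from both sides.

\emph{Upper bound.} Consider the curves $C_\lambda=\{w^k=z^k+\lambda\}$ over a small $z$-disc, with $\zeta$ acting by $(z,w)\mapsto(\zeta z,\zeta w)$, and the equivariant maps
$$u_\lambda(z,w)=\gamma(z^N).$$
Let $\mathcal B\subset\A(C)^d$ be the subspace of equivariant elements. The equivariant maps near $u_0$ form the analytic set $M(u_0)\cap(\mathcal B\times\C)$.

For $\lambda\ne0$, the zeros of $J\circ u_\lambda$ lie in the single free orbit $\{z=0\}$, and $z$ is a local coordinate there. So near $u_\lambda$ the fibre is the inverse image of just one copy of $M(\gamma_N)$. By \eqref{e-comp}, it has codimension at most $R\cdot\gamma_N+N$ in $\mathcal B$. By \ref{r-Banach} (ii), the same bound holds for the fibre over $\lambda=0$. Requiring the origin of $C_0$ to map to $y$ adds at most $d+n\le N$ equations.

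The curve $C_0$ consists of $k$ invariant lines. Restriction to them embeds $\mathcal B$ in $(\mathcal B')^k$, and maps the set just obtained into $(M')^k$. The subalgebra $\A(C_0)\subset\A^k$ contains $z^k\A^k$, and each character occurs $k$ times in $(\A/z^k)^k$. So $\mathcal B$ has codimension at most $dk$ in $(\mathcal B')^k$. It follows that
$$k\codim M'\le R\cdot\gamma_N+2N+dk .$$

\emph{Lower bound.} Take an equivariant log resolution $W\to Y$ such that $g$ preserves every component of $E$ passing through a fixed point. As in the proof of Lemma \ref{l-general}, choose $u$ in a component of $M'$ of least codimension, near which the lifts vary continuously and the points of contact do not split. Restrict to a small disc around $0$, and to a small disc around one point in each other orbit of zeros of $J\circ u$. By Runge's theorem and averaging, the image of $\mathcal B'$ is dense in the product, where on the first disc we allow only equivariant elements.

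A point $p\ne0$ imposes codimension at least $R_p$. At $0$, the restrictions lie in the image of the manifold of equivariant discs in $W$ with the same orders of contact at $0$. The derivative of this immersion is the invariant part of an equivariant injection $\A^d\to\A^d$, whose cokernel has length $R_0+a_0(u)$. This cokernel has an equivariant filtration with at most $d$ cyclic quotients. So its invariant part has dimension at least $(R_0+a_0(u))/k-d$. By \ref{r-Banach} (i),
$$k\codim M'\ge R\cdot\gamma_N+a_0(u)-dk .$$

The two bounds give $a_0(u)\le(2d+2)k$. Choose coordinates $w_1,\dots,w_d$ at $\tilde u(0)$ which are eigenfunctions and which include equations of the components of $E$. For these equations put $m_i=\ord_0(w_i\circ\tilde u)$; then $g^*w_i=\zeta^{m_i}w_i$. For the other coordinates choose $m_i\in\{1,\dots,k\}$ with the same property. Let $\tilde v$ be the monomial valuation with weights $m_i$. Its centre on $Y$ is $y$, and
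$$a(\tilde v,Y)\le a_0(u)+dk\le(3d+2)k .$$
Every eigenfunction $h$ satisfies $g^*h=\zeta^{\tilde v(h)}h$. Hence the restriction $v$ of $\tilde v/k$ to $X$ takes integer values on functions, and $v(D)\equiv\chi(D)\bmod\Z$. Finally $a(v,X)=a(\tilde v,Y)/k\le3d+2$.
\end{proof}

\section{Proof of results}

\begin{lem}\label{l-count}
Let $V$ be a compact complex manifold, and let $\mathcal V$ be a set of valuations with $a(v,V)$ bounded. Let $N_i$ be $\R$-divisors on modifications of $V$ by manifolds. Assume that the functions $\phi_i(v)=v(N_i)$ converge uniformly on $\mathcal V$ to a real function $\phi$. Then the closure of $\phi(\mathcal V)$ is countable.
\end{lem}
\begin{proof}
Choose an integer $m$ with $2a(v,V)\le m$ on $\mathcal V$, and let $J_mV$ be the bundle of $m$-jets of arcs. Call a subset of $J_mV$ \emph{closed} if it is analytic and invariant under scaling of the parameter. Closed sets satisfy the descending chain condition, because $V$ and $(J_mV\setminus V)/\C^*$ are compact. For an irreducible closed set $T$ and a nonzero coherent ideal $\mathfrak a$ on $V$, let $T(\mathfrak a)$ be the least order of $\mathfrak a$ along an arc whose jet lies in $T$. The jets all of whose arcs have order at least $l$ form a closed set $Z(\mathfrak a,l)$, and $T(\mathfrak a)\ge l$ means that $T\subset Z(\mathfrak a,l)$.

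Let $v=q\ord_E\in\mathcal V$, with $E$ on a manifold $W\to V$. Consider the arcs in $W$ which meet $E$ with order $q$ at a smooth point lying on no other exceptional divisor. Let $T_v$ be the closure of the set of $m$-jets of their images; it is irreducible. The Jacobian has order $e=a(v,V)-q$ along these arcs, and $m\ge\max\{2e,e+q\}$. By Hensel's lemma, as in \cite[Lemma 3.4]{DL}, any arc in $V$ with one of these $m$-jets again lifts to an arc of this kind. Hence $T_v(\mathfrak a)=v(\mathfrak a)$ for all $\mathfrak a$.

We may assume that the modifications are projective. Then each $\phi_i$ is a real linear combination of functions $v\mapsto v(\mathfrak a)$. Use the same expression to define $\phi_i(T)$. Only a countable set $\mathfrak A$ of ideals is involved.

The functions $T|_{\mathfrak A}$ form a countable set. Indeed, the intersection of the sets $Z(\mathfrak a,T(\mathfrak a))$ over $\mathfrak a\in\mathfrak A$ is a finite intersection. A component of it which contains $T$ defines the same function on $\mathfrak A$ as $T$ does, and there are only countably many such components.

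Now suppose that $\phi(v_j)\to\theta$. Let $T$ be a minimal closed set containing infinitely many of the $T_{v_j}$, and keep only these $j$. Then $T$ is irreducible, and for each $\mathfrak a$ we have $v_j(\mathfrak a)=T(\mathfrak a)$ for $j\gg0$. So for each $i$ we have $\phi_i(v_j)=\phi_i(T)$ for $j\gg0$. By uniform convergence, $\theta=\lim_i\phi_i(T)$. This leaves countably many possibilities for $\theta$.
\end{proof}

\begin{prop}\label{p-uniform}
Let $X_1\bir X_2\bir\cdots$ be an LMMP on $\alpha$ in dimension $d$, as in Remark \ref{r-N}. Assume that there are $\ep,c>0$, a function $A$ on valuations, and line bundles $G_1,\dots,G_l$ on $V$ whose real span contains $\alpha$, such that for all $i,j,v$
\begin{enumerate}
\item $\ep\,a(v,V)\le A(v)\le a(v,X_i)$, and
\item $-c\,a(v,V)\le v(N_i(G_j))\le c\,a(v,X_i)$.
\end{enumerate}
If the functions $v(N_i)$ converge uniformly on $\mathcal V=\{v\mid A(v)\le3d+2\}$, then the LMMP is finite.
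\end{prop}
\begin{proof}
Assume that it is infinite. Write $\alpha=\sum_{k=1}^s\mu_kL_k$, where the $\mu_k$ are linearly independent over $\Q$ and the $L_k$ are integral combinations of the $G_j$. Put
$$\ell_i(v)=\big(v(N_i(L_k))\big)_k\in\Q^s,\qquad\text{so that}\qquad v(N_i)=\mu\cdot\ell_i(v).$$
If $a(v,X_i)\le3d+2$, then $v\in\mathcal V$, and $\ell_i(v)$ lies in a fixed bounded set. Let $\Sigma$ be the closure of the set of values of $\lim_i v(N_i)$ on $\mathcal V$. It is countable by Lemma \ref{l-count}.

We first bound the Cartier indices of the transforms $L_{k,i}$. For $x\in X_i$, let $\Gamma_x$ be the finite subgroup of the local class group which they generate. Its dual is a subgroup $\hat\Gamma_x\subset(\R/\Z)^s$. By Theorem \ref{t-local} and \ref{r-N} (ii), every element of $\hat\Gamma_x$ is the class of $\ell_i(v)$ for some $v$ with $a(v,X_i)\le3d+2$.

Suppose that the orders of these groups are unbounded. They are bounded on each $X_i$. So along a sequence of points with $i\to\infty$, their orders tend to infinity and they converge, in the Hausdorff metric, to a closed subgroup of $(\R/\Z)^s$. A torus has no small subgroups, so the limit is infinite. It therefore contains the image of $\R e$ for some $e\in\Z^s\setminus0$. For each $t\in\R$, boundedness gives a sequence of vectors $\ell_i(v_i)$, with $v_i\in\mathcal V$, tending to a point of $te+\Z^s$. By uniform convergence,
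$$t\,(\mu\cdot e)\in\Sigma+\mu\cdot\Z^s .$$
The right hand side is countable and $\mu\cdot e\ne0$, a contradiction. Hence there is an integer $r>0$ such that all the $rL_{k,i}$ are Cartier, and $\ell_i(v)\in\frac1r\Z^s$ for all $i$ and $v$.

Now fix $i$, and put $\delta=N_{i+1}-N_i$. Choose a point of $Z_i$ over which $X_i\to Z_i$ is not an isomorphism. By Theorem \ref{t-local}, there are valuations $v,v'$ with centres over this point such that $a(v,X_i)\le3d+2$ and $a(v',X_{i+1})\le3d+2$. Both lie in $\mathcal V$. By \ref{r-N} (i), both are positive on $\delta$, and
$$N_{i+1}(G_j)-N_i(G_j)=\kappa_j\delta$$
for real numbers $\kappa_j$. Conditions (1) and (2) give a constant $c'$, independent of $i$, with
$$\kappa_jv(\delta)\ge-c'\qquad\text{and}\qquad\kappa_jv'(\delta)\le c' .$$
Let $w$ be whichever of $v,v'$ is smaller on $\delta$. Then $|\kappa_jw(\delta)|\le c'$ for all $j$. So $\ell_{i+1}(w)-\ell_i(w)$ is a bounded element of $\frac1r\Z^s$. Thus $w(\delta)$ lies in a finite set of positive numbers which does not depend on $i$. This contradicts uniform convergence on $\mathcal V$.
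\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t-jump}}]
Put $A(v)=a(v,X,B+\beta)$. Condition (1) of Proposition \ref{p-uniform} holds by \eqref{e-four}. We check (2).

In case (a), write $\beta=\sum m_jM_j$ with $m_j>0$ and $M_j$ nef. We take the line bundles $K_V$, the $-M_j$, and $-S$ for each component $S$ of $B_V$. For $K_V$, condition (2) follows from \ref{r-N} (iv). By \ref{r-N} (i) and \eqref{e-four},
$$0\le v(N_i(-M_j))\le a(v,X_i)/m_j .$$
Finally $v(N_i(-S))=v(S_i)-v(S)$, and $0\le v(S)\le a(v,V)$. Either $S_i=0$, or $S_i$ is a component of $B_i$ with a fixed coefficient $b>0$. In the latter case $0\le v(S_i)\le a(v,X_i)/b$, again by \eqref{e-four}.

In case (b), write $\alpha=\sum m_jM_j$ with $m_j>0$ and $M_j$ pseudo-effective, and take $G_j=M_j$. By \ref{r-N} (iii), each $v(N_i(M_j))$ is at most a constant times $a(v,V)$. Since $\sum m_jv(N_i(M_j))=v(N_i)\ge0$, the same is true of their absolute values. This gives (2).

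By Proposition \ref{p-uniform}, the increasing functions $v(N_i)$ are not uniformly Cauchy on $\mathcal V$. If $q\ord_E\in\mathcal V$, then $\ord_E\in\mathcal V$ and $q\le(3d+2)/\ep$. So they are not uniformly Cauchy on the prime divisors in $\mathcal V$ either. By \eqref{e-gen}, this is the assertion.
\end{proof}

For a big class $\xi$ on $V$, let $\sigma_v(\xi)$ be the value of $v$ on a current with minimal singularities in $\xi$.

\begin{lem}\label{l-scaling}
Consider an infinite LMMP on a pseudo-effective class $\alpha$ with scaling of a K\"ahler class $\omega$, whose scaling parameters $\lambda_i$ tend to $0$. Then the functions $v(N_i)/a(v,V)$ converge uniformly on the set of all valuations.
\end{lem}
\begin{proof}
The numbers $\sigma_v(\alpha+t\omega)$ increase as $t\downarrow0$; call the limit $\sigma_v$. By \ref{r-N} (iii), we have $\sigma_v(\alpha+t\omega)\ge v(N_i)+t\,v(N_i(\omega))$, so $\sigma_v\ge v(N_i)$. The class $\alpha_i+\lambda_i\omega_i$ is nef and big, so its pullbacks have no negative part. Also $0\le N_i(\alpha+\lambda_i\omega)\le N_i$, because the earlier steps are nonpositive for $\alpha+\lambda_i\omega$ and $\omega$ is nef. Thus
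$$\sigma_v(\alpha+\lambda_i\omega)\le v(N_i)\le\sigma_v .$$
It remains to show that the two outer terms are uniformly close.

Choose smooth forms on $V$ representing $\alpha$ and $\omega$, the second semipositive. Let $\theta$ be their sum plus a K\"ahler form $\omega_V$. We may assume that $\lambda_i\le1$. Potentials $\varphi_i$ with minimal singularities for $\alpha+\lambda_i\omega$ are $\theta$-psh. They become more singular as $i$ grows, and their non-pluripolar Monge--Amp\`ere masses with respect to $\theta$ are at least $\int\omega_V^d$.

Replace each $\varphi_i$ by its envelope $P_\theta[\varphi_i]$. This changes neither the mass nor the numbers $v(\varphi_i)$ \cite{DDL}\cite{DX}, and the $\varphi_i$ now decrease to a $\theta$-psh function $\varphi$. We use two results of Darvas, Di Nezza and Lu. First, for a decreasing sequence of such envelopes with masses bounded away from zero, the masses converge to the mass of the limit \cite[Proposition 4.8]{DDL}. Second, if $b>1$ and
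$$b^d\operatorname{mass}(\varphi)>(b^d-1)\operatorname{mass}(\varphi_i),$$
then there is a $\theta$-psh function $\psi$ with $\psi+(b-1)\varphi_i\le b\varphi$ \cite[Lemma 4.3]{DDL}.

So for each $b>1$ such a $\psi$ exists when $i\gg0$. By \ref{r-N} (iii), for every $v$ we then have
$$\sigma_v-\sigma_v(\alpha+\lambda_i\omega)\le v(\varphi)-v(\varphi_i)\le v(\psi)/b\le c\,a(v,V)/b,$$
where $c$ depends only on $\theta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t-main}}]
The LMMP with scaling of $\omega$ can be run by Theorem \ref{t-HX}. Suppose that it is infinite, and put $\lambda=\lim\lambda_i$. If $\lambda>0$, it is also an LMMP with scaling for $(X,B+\beta+\frac\lambda2\omega)$, which contradicts Theorem \ref{t-HX}. So $\lambda=0$. The numbers $a(E,V)$ are bounded on the divisors with $a(E,X,B+\beta)\le3d+2$. Hence Lemma \ref{l-scaling} and \eqref{e-gen} contradict Theorem \ref{t-jump}.

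Since $\alpha$ is pseudo-effective, the LMMP ends with a log minimal model. The Zariski decomposition is given by \ref{r-N} (v).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c-lines}}]
If $L-K_X$ is nef, apply Theorem \ref{t-main} with $B=0$ and $\beta=L-K_X$.

Assume that $-K_X$ is nef. Choose a K\"ahler class $\omega$ with $L+\omega$ K\"ahler. For $t\in(0,1]$, choose a K\"ahler current $T_t\in L+t\omega$ with analytic singularities. By \ref{r-N} (iii), there is $\ep>0$ with $\ep\,v(T_t)\le a(v,X)/2$ for all $t$ and $v$. On a log resolution $\mu$ of $T_t$, write $\mu^*(L+t\omega)=E_t+\xi_t$, where $E_t$ is the divisorial part of $\mu^*T_t$ and $\xi_t$ is nef and big. Put
$$B_t=\ep\mu_*E_t,\qquad\beta_t=\ep\xi_t-\mu^*K_X .$$
Then $(X,B_t+\beta_t)$ has adjoint class $\ep(L+t\omega)$ and modified big boundary. Its log discrepancies are $a(v,X)-\ep\,v(T_t)\ge a(v,X)/2$.

In an LMMP on $L$ with scaling of $\omega$, the steps with $\lambda_i>t$ are the steps of an LMMP with scaling for this pair. Theorem \ref{t-HX}, applied as $t\to0$, shows that the LMMP on $L$ can be run, and that $\lambda_i\to0$ if it is infinite. By \eqref{e-four}, we have $a(v,X_i)\ge a(v,X)/2$ for all $i$. Take $V=X$, $A(v)=a(v,X)/2$ and $G_1=L$ in Proposition \ref{p-uniform}. Condition (2) holds by \ref{r-N} (iii), and the convergence is uniform by Lemma \ref{l-scaling}. So the LMMP terminates.

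In both cases \ref{r-N} (v) gives the decomposition. The divisor $N_i(L)$ is rational because $L_i$ is $\Q$-Cartier.
\end{proof}

\end{document}
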